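\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{Rank-two Brill-Noether loci of expected codimension in the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho=3g-3-\binom{k+1}{2}$. When $\rho<0$, the curves of genus $g$ carrying a stable rank-$2$ bundle with canonical determinant and $k$ sections are expected to have codimension $-\rho$ in moduli. For all large $k$, we construct a generically smooth component of the universal Brill-Noether locus with exactly this number of moduli, for every $\rho$ from $-1$ down to $-3g+O(\sqrt g)$. The range is optimal up to the error term. In particular, non-abelian Brill-Noether divisors exist in every sufficiently large genus in which they are predicted. The proof uses the residue pairing on a plumbed curve to reduce the problem to one about block symmetric matrices of small rank.
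\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence problem for rank-$2$ bundles with canonical determinant when the Brill-Noether number is negative. We work over $\CC$. Pairs $(C,E)$, with $C$ a smooth projective curve of genus $g$ and $E$ a stable bundle of rank $2$ with $\det E\cong\omega_C$, form a smooth stack of dimension $6g-6$. Let $\cB^k_g$ be the locus where $h^0(C,E)\ge k$, and set
$$\rho=\rho(g,k):=3g-3-\binom{k+1}{2}.$$
By Bertram and Feinberg \cite{BF} and Mukai \cite{Muk}, this is a Lagrangian degeneracy locus of expected dimension $3g-3+\rho$. At a point with $h^0(E)=k$, the cotangent space to the fiber of $\cB^k_g\to\cM_g$ is the cokernel of the Petri map
$$\mu_E:\Sym^2H^0(C,E)\to H^0(C,\Sym^2E).$$

If $-(3g-3)\le\rho<0$, one asks whether $\cB^k_g$ has a component of the expected dimension whose image in $\cM_g$ has the expected codimension $-\rho$. Our main theorem gives a positive answer for large $k$, outside a narrow strip at the lower end of this range.

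\begin{thm}\label{thm:main}
Suppose that $k\ge1700$ and
$$-(3g-3)+221k\le\rho<0.$$
Then there is a point $(C,E)$ of $\cB^k_g$ with $h^0(C,E)=k$ such that:
\begin{itemize}
\item[(I)] $\cB^k_g$ is smooth of dimension $3g-3+\rho$ at $(C,E)$;
\item[(II)] $\mu_E$ is surjective.
\end{itemize}
In particular, $\cB^k_g$ has a generically smooth component which maps generically finitely to a subvariety of codimension exactly $-\rho$ in $\cM_g$.
\end{thm}

The case $\rho=-1$ occurs when $k\equiv1\pmod3$ and $g=(k^2+k+4)/6$. Farkas \cite{Fa2} formulates the expectation that the curves carrying a semistable such bundle then form a divisor $\mathfrak D^{\mathrm{rk}2}_g$ in $\cM_g$. For $(g,k)=(10,7)$ this is the $K3$ divisor of Farkas and Popa \cite{FP}. For $(g,k)=(19,10)$ it is the divisor with which Farkas shows that $\cM_{19}$ is of general type. Theorem \ref{thm:main} immediately gives the existence part of this expectation, with finitely many possible exceptions.

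\begin{cor}
If $k\ge1700$ and $\rho(g,k)=-1$, then $\mathfrak D^{\mathrm{rk}2}_g$ contains a divisor, whose general member carries a stable bundle with canonical determinant, exactly $k$ sections, and surjective Petri map.
\end{cor}

\begin{rems}
(i) A component of the expected dimension can exist only if $\rho\ge-(3g-3)$, and then $k<\sqrt{12g}$. Thus the strip left open has width $O(\sqrt g)$, and the least genus in which $\cB^k_g$ has such a component is $k^2/12+O(k)$.

(ii) By the Petri theorem of Teixidor i Bigas \cite{Te2}, $\mathfrak D^{\mathrm{rk}2}_g$ is a proper subvariety of $\cM_g$, so the divisor of the corollary is one of its components. That theorem is not used in our proofs.

(iii) We do not treat small $k$, and we make no assertion about other components. The constants have not been optimized.
\end{rems}

The corresponding problem in rank $1$ has been studied by Sernesi \cite{Se}, Eisenbud and Harris \cite{EH}, and Pflueger \cite{Pf}, among others. For theta characteristics, Harris \cite{Ha} bounded the codimension, and Farkas \cite{Fa1} and Benzo \cite{Be} constructed components attaining the bound. In rank $2$, existence results have mostly concerned the general curve, and hence $\rho\ge0$; see Teixidor i Bigas \cite{Te1}, Lange, Newstead and Park \cite{LNP}, Zhang \cite{Zh}, and Farkas and Verra \cite{FV}. For $\rho<0$ the closest results known to us are those of \cite{FP} and \cite{Fa2} just described.

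Our starting point is that global sections are isotropic for a residue pairing, an idea of Mumford \cite{Mum} applied in rank $2$ by Mukai \cite{Muk}. We take a disjoint union of elliptic curves and plane quintics, each carrying two copies of a theta characteristic, and join them by thin necks. The sections of the resulting bundle form the kernel of a symmetric matrix, whose blocks can be prescribed independently to first order. A neck has six parameters, and between two quintics all six can be used without redundancy. This accounts for the constant $1/12$. Surjectivity of $\mu_E$ becomes a rigidity property of a Gram matrix of bivectors.

First-order plumbing formulas go back to Fay \cite{Fay}, and our necks are a rank-$2$ version of the exceptional nodes of Cornalba's spin curves \cite{Co}. Rigidity of partially specified Gram matrices was studied by Singer and Cucuringu \cite{SC}. We prove the statements of these kinds that we need. To reach small values of $-\rho$ we also use a theorem of Thomassen \cite{Th} on decomposing graphs into paths.

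\section{Block symmetric forms}

Let $U=\CC^2$, with basis $e_1,e_2$ and standard alternating form $u\wedge v$. For $A\in\End U$, let $A^\dagger$ be the adjugate, so that $Au\wedge v=u\wedge A^\dagger v$. The determinant is a nondegenerate quadratic form on $\End U$. For invertible $A$, the hyperplane $A^\perp$ consists of the first-order variations of $A$ which preserve $\det A$.

\begin{defn}
Let $H,H'$ be vector spaces, and let $X\subseteq H^*\smallsetminus0$ and $X'\subseteq H'^*\smallsetminus0$ be smooth cones. The {\bf block map} of length $h$ sends $(x_l,y_l,A_l)_{l=1}^h\in(X\times X'\times\mathrm{GL}(U))^h$ to the bilinear form
$$(s,s')\mapsto\sum_{l=1}^h s(x_l)\wedge A_ls'(y_l),\qquad s\in U\otimes H,\quad s'\in U\otimes H'.$$
A tangent vector to the source is {\bf vertical} if $\dot x_l=0$, $\dot y_l=0$ and $\dot A_l\in A_l^\perp$ for all $l$.
\end{defn}

We identify this bilinear form with $\sum_lA_l\otimes x_l\otimes y_l$. Rescaling $x_l$ or $y_l$ has the same effect as rescaling $A_l$, so only the corresponding projective points matter.

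\begin{lem}\label{lem:block}
Let $X,X'$ be the cones over a general pair of plane quintics, and let $6\le h\le12$. At a general point, the differential of the block map of length $h$ is surjective, and is injective on vertical vectors.
\end{lem}

\begin{proof}
Both conditions are open. It suffices to check injectivity for $h=12$ and surjectivity for $h=6$.

For $h=12$, let $J_1,\dots,J_4$ be an orthonormal basis of $\End U$, and let each $J_a$ occur three times among the $A_l$. The vertical vectors have image
$$\bigoplus_{a=1}^4J_a\otimes\operatorname{span}\{x_l\otimes y_l:A_l\ne J_a\}.$$
Nine general tensors $x\otimes y$ with $(x,y)\in X\times X'$ are independent. Hence the image has dimension $36$, as required.

For $h=6$, we first choose points and tangent directions, and find the quintics afterwards. Let $R\subseteq H\otimes H'$ be a general $3$-dimensional subspace. It cuts out a smooth irreducible curve $\Gamma\subseteq\PP^2\times\PP^2$, which spans a $\PP^5$ in the Segre embedding and has nonconstant projections to both factors. Take six general points $(x_l,y_l)$ of $\Gamma$. The forms vanishing at all six are exactly those of $R$.

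At $(x_l,y_l)$ a tangent vector to $\Gamma$ has the form $(t',t'')$ with $t',t''\ne0$. The partial differentials $r\mapsto(d'r,d''r)$ identify $R$ with its annihilator. For general $r_l\in R$ we therefore have $d'r_l(t')=-d''r_l(t'')\ne0$. Let $\xi_l,\eta_l$ span the kernels of $d'r_l,d''r_l$. If $r\in R$ satisfies $d'r(\xi_l)=d''r(\eta_l)=0$, then $(d'r,d''r)=(\alpha\,d'r_l,\beta\,d''r_l)$. Evaluating on $(t',t'')$ gives $\alpha=\beta$, so $r\in\CC r_l$.

Suppose that $x_l,y_l$ are allowed to move in the directions $\xi_l,\eta_l$. A functional annihilating the image of the differential is then a linear map $Q:\End U\to R$ with $Q(A_l)\in\CC r_l$ for all $l$. Take $A_1,\dots,A_4$ to be a general basis, $A_5=A_1+A_2$ and $A_6=A_3+A_4$. Since $r_1,r_2,r_5$ and $r_3,r_4,r_6$ are bases of $R$, we get $Q=0$.

Surjectivity thus holds for general points, directions and matrices. Given six general points $x_l$ with directions $\xi_l$, let $\ell_l$ be the line through $x_l$ in direction $\xi_l$, and $q_l$ the conic through the other five points. The quintic $\sum_lq_l^2\ell_l$ is smooth at each $x_l$, with the prescribed tangent. The same applies to the $y_l$. Quintics with six marked points imposing independent conditions form an irreducible family dominating the space of quintics, so the lemma follows by openness.
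\end{proof}

From now on, $W$ is a vector space of dimension $b\in\{6,7\}$ with a nondegenerate symmetric form $\langle\,,\rangle$. We use the same notation for the induced form on $\bigwedge^2W$, a space of dimension at most $21$. Let $G\subseteq\bigwedge^2W$ be the cone of nonzero decomposable bivectors.

\begin{lem}\label{lem:rigid}
Let $p\ge210$, let $\pi_1,\dots,\pi_p\in G$ be general, and let $\dot\pi_c$ be tangent to $G$ at $\pi_c$. Suppose that
\begin{equation}\label{eq:gram}
\langle\dot\pi_c,\pi_d\rangle+\langle\pi_c,\dot\pi_d\rangle=0
\end{equation}
whenever $0<|c-d|<210$. Then there is $Y\in\mathfrak{so}(W)$ with $\dot\pi_c=Y\pi_c$ for all $c$.
\end{lem}

\begin{proof}
Any $21$ of the $\pi_c$ span $\bigwedge^2W$. Consider first the indices at most $210$. Given such a $c$, choose two relations $\sum a_d\pi_d=\sum a'_d\pi_d=0$ whose supports meet exactly in $c$. Pairing the matrix of left-hand sides of \eqref{eq:gram} with $a$ and $a'$ gives $2a_ca'_c\langle\dot\pi_c,\pi_c\rangle=0$. So \eqref{eq:gram} also holds for $c=d$.

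It follows that every relation among $\pi_1,\dots,\pi_{210}$ is satisfied by the $\dot\pi_c$. Hence $\dot\pi_c=Z\pi_c$ for $c\le210$, for some $Z\in\mathfrak{so}(\bigwedge^2W)$. This Lie algebra has dimension at most $210$. If a subspace of it contains a vector field not everywhere tangent to $G$, then tangency at one more general point is a nontrivial condition on that subspace. Thus $Z$, being tangent at $210$ general points, is everywhere tangent to $G$.

The identity component of the linear stabilizer of $G$ is the image of $\mathrm{GL}(W)$, so $Z$ is induced by some $Y\in\mathfrak{gl}(W)$. The map $\mathfrak{gl}(W)\to\mathfrak{gl}(\bigwedge^2W)$ is injective and commutes with transposition, so $Y$ is skew. Finally, for $c>210$ we see inductively that $\dot\pi_c-Y\pi_c$ is orthogonal to $\pi_{c-1},\dots,\pi_{c-21}$, and hence is zero.
\end{proof}

We now assemble the blocks. Fix $p\ge210$ and $m\ge0$. Call the indices $1,\dots,p$ {\bf elliptic}, and for these put $H_i=\CC$ and $X_i=\CC\smallsetminus0$. Call the indices $p+1,\dots,p+m$ {\bf quintic}. For these, $H_i$ has dimension $3$, and the $X_i$ are cones over general plane quintics. The letters $c,d$ always denote elliptic indices. Put
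$$V_i=U\otimes H_i,\qquad V=\bigoplus_iV_i.$$

For $i<j$, let $\varphi_{ij}$ be the block map of $X_i,X_j$ of length $h_{ij}$. Here $h_{ij}=1$ if both indices are elliptic, $h_{ij}=3$ if exactly one is, and $h_{ij}$ is any chosen integer in $[6,12]$ if neither is. Write $\nu=\sum h_{ij}$. We normalize all points of the elliptic cones to be $1$.

Given a point of the source of each $\varphi_{ij}$, let $T_{ij}\subseteq V_i^*\otimes V_j^*$ be the image of the vertical vectors. Set
$$T_{ii}=\Sym^2U^*\otimes\Sym^2H_i^*\subseteq\Sym^2V_i^*,\qquad T=\bigoplus_{i\le j}T_{ij}\subseteq\Sym^2V^*.$$
For a symmetric form $M$ on $V$ with blocks $M_{ij}$, define $A_{cd}$ by $M_{cd}(u,v)=u\wedge A_{cd}v$. Then $A_{dc}=-A_{cd}^\dagger$.

\begin{prop}\label{prop:model}
There are a symmetric form $M$ of rank $b$ on $V$, and points in the sources of the $\varphi_{ij}$, with the following properties.
\begin{itemize}
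\item[(I)] At the chosen point, $\varphi_{ij}$ is a submersion with value $M_{ij}$. On each quintic, the points occurring in the various blocks are all distinct.
\item[(II)] The image of $T$ in $\Sym^2(\ker M)^*$ has dimension at least $15m+3\nu$.
\item[(III)] For distinct $c,d,c',d'$, the matrices $A_{cc'}A_{c'd}A_{cd}^{-1}$ and $A_{cd'}A_{d'd}A_{cd}^{-1}$ have no common eigenvector.
\end{itemize}
\end{prop}

\begin{proof}
Let $w=(w_i):V\to W$ be a general linear map, and put $M(s,s')=\langle ws,ws'\rangle$. Then $w$ is surjective, $\ker M=\ker w$, and each $w_i$ is injective. Put
$$\pi_c=w_c(e_1)\wedge w_c(e_2),\qquad \pi_j(\ell)=w_j(e_1\otimes\ell)\wedge w_j(e_2\otimes\ell)$$
for $j$ quintic and $\ell\in H_j$. Then $\det A_{cd}=\langle\pi_c,\pi_d\rangle\ne0$, and $A_{cd}$ is the required point for $\varphi_{cd}$.

For $\varphi_{cj}$ with $j$ quintic, take three general points of $X_j$, with dual basis $\ell_1,\ell_2,\ell_3$ of $H_j$. The block map is a linear isomorphism in the three matrices. These are thus determined by $M_{cj}$, and have the nonzero determinants $\langle\pi_c,\pi_j(\ell_l)\rangle$. For two quintic indices, $w\mapsto M_{ij}$ is surjective, so $M_{ij}$ is the image of a point at which Lemma \ref{lem:block} applies.

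Property (III) holds for general $w$. Indeed, $w_c\oplus w_d$ is injective, so by varying $w_{c'}$ and $w_{d'}$ we may prescribe $A_{cc'},A_{c'd},A_{cd'},A_{d'd}$ arbitrarily.

For (II), each block map is injective on vertical vectors, so $\dim T=3p+18m+3\nu$. We must show that the forms $\dot M\in T$ restricting to zero on $\ker w$ make up a space of dimension at most $3(p+m)$. Any such form can be written
\begin{equation}\label{eq:tangent}
\dot M(s,s')=\langle\dot ws,ws'\rangle+\langle ws,\dot ws'\rangle,\qquad\dot w\in\Hom(V,W).
\end{equation}
Since $\dot M\in T$, the variation $\dot w$ preserves the determinants above to first order. By Lemma \ref{lem:rigid}, after subtracting some $Yw$ from $\dot w$ we may assume that all $\dot\pi_c$ vanish. This does not change $\dot M$. Then $\dot w_c=w_c\zeta_c$ with $\zeta_c\in\mathfrak{sl}(U)$.

Now fix a quintic index $j$. For each $c$ we have $\langle\pi_c,\dot\pi_j(\ell^c)\rangle=0$, where $\ell^c$ is the first dual basis vector of the block $(c,j)$. It defines the line through two general points of the quintic, which is a general line. As $p\ge126$, the tensors $\pi_c\otimes(\ell^c)^2$ span $\bigwedge^2W\otimes\Sym^2H_j$. So $\dot\pi_j(\ell)=0$ for all $\ell$. It follows that $\dot w_j=w_j\zeta$, where $\zeta\in\End V_j$ preserves every $U\otimes\ell$ and is traceless on it. An endomorphism of $H_j$ preserving every line is scalar, so $\zeta=\zeta_j\otimes1$ with $\zeta_j\in\mathfrak{sl}(U)$. Thus $\dot M$ is determined by $p+m$ elements of $\mathfrak{sl}(U)$, proving (II).

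It remains to separate the points. Near our choice, the solutions of the equations $\varphi_{ij}=M_{ij}$, in $w$ and all block parameters, form a manifold. For distinct $i,j,j'$, the map $w\mapsto(M_{ij},M_{ij'})$ is a submersion because $w_i$ is injective. Hence this manifold projects submersively to the parameters of any two blocks sharing an index. Each coincidence of points is therefore nowhere dense. All the other conditions are open, so a small perturbation completes the proof.
\end{proof}

When $m=0$ we need more information about the annihilator $K_0$ of $T$ in $\Sym^2(\ker M)$. Identify $U\otimes U$ with $\End U$ by sending $u\otimes v$ to $x\mapsto(v\wedge x)u$. Then $B\otimes B'$ acts as $Q\mapsto BQB'^\dagger$, and the annihilator of $T_{cd}$ is spanned by $A_{cd}$. Thus an element $Q\in K_0$ has blocks
\begin{equation}\label{eq:stress}
Q_{cc}=0,\qquad Q_{cd}=t_{cd}A_{cd},\qquad t_{cd}=t_{dc}.
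\end{equation}
We regard the $t_{cd}$ as linear functionals on $K_0$, indexed by the edges of the complete graph on $\{1,\dots,p\}$.

\begin{lem}\label{lem:paths}
Suppose $m=0$ and $p\ge850$. There are $\lfloor(\dim K_0)/3\rfloor$ edge-disjoint paths with three edges such that the functionals $t_{cd}$ belonging to all of their edges are linearly independent.
\end{lem}

\begin{proof}
A tensor \eqref{eq:stress} lies in $\Sym^2(\ker M)$ exactly when it annihilates all the forms \eqref{eq:tangent}. So $K_0$ is the space of linear relations among the differentials of the functions $w\mapsto\langle\pi_c,\pi_d\rangle$, $c<d$. By Lemma \ref{lem:rigid}, a basis for the span of these differentials can be chosen among those with $d-c<210$. The $t_{cd}$ belonging to the remaining edges are then coordinates on $K_0$.

Delete at most two of the remaining edges to make their number divisible by $3$. In the resulting graph, each vertex is joined to all but at most $420$ others. A set of $a$ vertices, $1\le a\le p/2$, is therefore joined to its complement by at least $a(p-a-420)\ge171$ edges. We conclude by Thomassen's theorem \cite{Th}: the edges of a $171$-edge-connected simple graph can be partitioned into paths with three edges whenever their number is divisible by $3$.
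\end{proof}

\section{Application to vector bundles on curves}

By a {\bf pair} we now mean a compact Riemann surface $C$, possibly disconnected, with a rank-$2$ bundle $E$ and an isomorphism $\det E\cong\omega_C$. In a local coordinate $z$ we always use frames of $E$ of determinant $dz$, so that local sections are $U$-valued functions.

\begin{defn}
A pair is {\bf regular} of type $(g,k)$ if $C$ is connected of genus $g$, the bundle $E$ is stable with $h^0(E)=k$, and (I) and (II) of Theorem \ref{thm:main} hold.
\end{defn}

We recall the local equations of $\cB^k_g$, following \cite{Muk}; for the residue form in families, see also \cite[Proposition 3.1]{Os}. Choose a reduced divisor $D$ with $H^1(E(D))=0$, or equivalently $H^0(E(-D))=0$. The form
$$(s,s')\mapsto\sum_{P\in D}\res_Ps\wedge s'$$
on $H^0(E(D)/E(-D))$ is symplectic. The subspace $\cG=H^0(E/E(-D))$ is Lagrangian, and by the residue theorem so is $\cF=H^0(E(D))$. Their intersection is $H^0(E)$.

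In a small deformation of the pair, trivialized near $D$, only $\cF$ moves. Using a Lagrangian complementary to both $\cF$ and $\cG$, write $\cF$ as the graph of a symmetric form on $\cG$. Splitting off its nondegenerate part gives a holomorphic family $N$ of symmetric forms on $H^0(E)$, vanishing at the original pair. The kernel of $N$ is the space of sections of the deformed bundle. If $h^0(E)=k$, then $N=0$ is a system of local equations for $\cB^k_g$.

At any point of the family, the derivative of $N$ in a direction $\tau$, restricted to $\ker N$, is the form
\begin{equation}\label{eq:delta}
\delta(\tau)(s,s')=\sum_{P\in D}\res_P\dot s\wedge s'.
\end{equation}
Here $\dot s$ is the derivative of an extension of $s$ to a section of $\cF$. This form is Serre dual to the obstruction to extending $s$ without poles, so it depends only on the Kodaira-Spencer class of $\tau$.

For example, reglue a small coordinate disc by means of a vector field $v\,\partial_z$ and an $\mathfrak{sl}(U)$-valued function $B$, both holomorphic near its boundary. The residue theorem gives, up to sign,
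\begin{equation}\label{eq:reglue}
\delta(s,s')=\frac1{2\pi i}\oint\Bigl(v\,\partial_zs+\tfrac12(\partial_zv)s+Bs\Bigr)\wedge s'\,dz.
\end{equation}
Every first-order deformation is obtained in this way, using one disc on each component. Taking $v=0$ shows that the restriction of $\delta$ to $H^1(\End_0E)$ is the transpose of $\mu_E$.

We next extend this description to plumbed curves. Let $(C^0,E^0)$ be a pair, and put $V=H^0(E^0)$. Consider a family of regluings, parametrized by $\sigma$ near the origin of a vector space $\Sigma$, such that the curve is constant along the translates of a subspace $\Sigma^v$. Choose finitely many pairs of points $(x_e,y_e)$, all distinct and away from $D$ and the reglued discs. Fix coordinates $z,\tilde z$ centered at $x_e,y_e$, and frames there. The points are allowed to move by translation of these coordinates.

Given small invertible matrices $A_e$, cut out small discs about $x_e$ and $y_e$, and glue the curve and the bundle by
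\begin{equation}\label{eq:plumb}
z\tilde z=q_e:=-\det A_e,\qquad f(z)=z^{-1}A_e\tilde f(\tilde z).
\end{equation}
Since $d\tilde z=z^{-2}\det A_e\,dz$, the result is again a pair. Define a map to $\Sym^2V^*$ by
\begin{equation}\label{eq:Phi}
\Phi(\sigma,x,y,A)(s,s')=\delta(\sigma)(s,s')+\sum_e\bigl(s(x_e)\wedge A_es'(y_e)+s'(x_e)\wedge A_es(y_e)\bigr).
\end{equation}

\begin{lem}\label{lem:plumb}
There is a holomorphic map $N(\sigma,x,y,A)\in\Sym^2V^*$, defined for all small $\sigma$ and $A$, which gives the above description of the sections of the plumbed pair whenever all $A_e$ are invertible. It satisfies
$$N=\Phi+O\bigl((|\sigma|+|A|)^2\bigr).$$
\end{lem}

\begin{proof}
Remove discs of a fixed small radius about all $x_e,y_e$. For a section on the complement, decompose its boundary values as $f=f_++f_-$ and $\tilde f=\tilde f_++\tilde f_-$, according to nonnegative and negative powers of the coordinates. By \eqref{eq:plumb}, it extends across the $e$th neck exactly when
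\begin{equation}\label{eq:polar}
f_-(z)=z^{-1}A_e\tilde f_+(q_e/z),\qquad\tilde f_-(\tilde z)=-\tilde z^{-1}A_e^\dagger f_+(q_e/\tilde z).
\end{equation}
The right-hand sides are operators of norm $O(|A_e|)$ on $L^2$ boundary values. They depend holomorphically on $A_e$, whether or not it is invertible.

Since $H^1(E^0(D))=0$, the negative parts of a section with poles on $D$ can be prescribed arbitrarily, by a bounded operator depending holomorphically on $(\sigma,x,y)$. We can therefore solve \eqref{eq:polar} by a Neumann series. Its solutions with poles on $D$ form a holomorphic family of spaces $\cF$, equal to $H^0(E^0(D))$ when $\sigma=A=0$. The space $\cF$ is Lagrangian when all $A_e$ are invertible, and hence always, by continuity. The preceding construction gives $N$, which vanishes for $\sigma=A=0$ and all $x,y$.

At such a point the derivative of $N$ in $\sigma$ is $\delta$. For the derivative in a direction $A$, \eqref{eq:polar} shows that $\dot s$ is meromorphic on $C^0$. Away from $D$ its polar parts are $z^{-1}A_es(y_e)$ at $x_e$ and $-\tilde z^{-1}A_e^\dagger s(x_e)$ at $y_e$. By the residue theorem, \eqref{eq:delta} equals
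$$-\sum_e\bigl(A_es(y_e)\wedge s'(x_e)-A_e^\dagger s(x_e)\wedge s'(y_e)\bigr),$$
which is the sum in \eqref{eq:Phi}.
\end{proof}

A tangent vector to the source of $\Phi$ is {\bf vertical} if $\dot\sigma\in\Sigma^v$, the points are fixed, and $\dot A_e\in A_e^\perp$ for all $e$. Such a vector does not deform the plumbed curve.

\begin{prop}\label{prop:criterion}
Suppose that $E^0$ is semistable on each component of $C^0$, and that identifying each $x_e$ with $y_e$ gives a connected curve of arithmetic genus $g\ge2$. Let $a=(\sigma,x,y,A)$, with $\sigma\in\Sigma$ and all $A_e$ invertible. Put $M=\Phi(a)$ and $k=\dim\ker M$. Assume that:
\begin{itemize}
\item[(I)] $\Phi$ is a submersion at $a$;
\item[(II)] the vertical vectors at $a$ have image of dimension at least $3g-3$ in $\Sym^2(\ker M)^*$;
\item[(III)] no line subbundle $L\subseteq E^0$, of half the degree of $E^0$ on each component, satisfies $A_eL_{y_e}=L_{x_e}$ for all $e$.
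\end{itemize}
Then there is a regular pair of type $(g,k)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:plumb}, the maps $\Phi_\epsilon=\epsilon^{-1}N(\epsilon\sigma,x,y,\epsilon A)$ extend holomorphically to $\epsilon=0$, with $\Phi_0=\Phi$. By (I) there are points $a(\epsilon)\to a$ with $\Phi_\epsilon(a(\epsilon))=M$. For small $\epsilon\ne0$ we obtain a pair $(C_\epsilon,E_\epsilon)$ of genus $g$, with $H^0(E_\epsilon)\cong\ker M$.

We first show that $E_\epsilon$ is stable. The projectivization of the gluing \eqref{eq:plumb} is independent of $z$ and of the scale of $A_e$. So the ruled surfaces $\PP(E_\epsilon)$ extend to a $\PP^1$-bundle over the family of curves, including the nodal curve at $\epsilon=0$. Let $\kappa$ be its relative anticanonical class. If stability fails for a sequence $\epsilon\to0$, we obtain sections of $\kappa$-degree at most $0$. They have bounded volume, so a subsequence converges to an effective cycle, made up of one section over each component together with some fibers.

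Fibers have $\kappa$-degree $2$, and by semistability the sections have nonnegative $\kappa$-degree. Hence there are no fibers, and the sections come from a subbundle $L$ of half degree on each component. The necks are connected, so the limit of the sections over each neck is connected. This means that $A_eL_{y_e}=L_{x_e}$ for all $e$, contradicting (III).

Next, $\Phi_\epsilon$ is a submersion at $a(\epsilon)$, so the map $\delta$ of $(C_\epsilon,E_\epsilon)$ is onto $\Sym^2H^0(E_\epsilon)^*$. The $\binom{k+1}2$ local equations of $\cB^k_g$ therefore have independent differentials.

Finally, vertical vectors at $a(\epsilon)$ have Kodaira-Spencer classes in $H^1(\End_0E_\epsilon)$. By (II) and semicontinuity, the transpose of $\mu_{E_\epsilon}$ has rank at least $3g-3$. Stability gives $h^0(\Sym^2E_\epsilon)=3g-3$, so $\mu_{E_\epsilon}$ is surjective.
\end{proof}

Combining this criterion with Proposition \ref{prop:model}, we obtain our basic examples.

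\begin{prop}\label{prop:basic}
Let $b\in\{6,7\}$, $p\ge210$ and $m\ge0$. Put
$$k=2p+6m-b,\qquad g_1=1+5m+\binom p2+3pm+3m(m-1).$$
Then there is a regular pair of type $(g,k)$ whenever $g_1\le g\le g_1+3m(m-1)$.
\end{prop}

\begin{proof}
Let $C^0$ be the disjoint union of $p$ elliptic curves and $m$ general plane quintics. On each component $C_i$ put $E^0=U\otimes\theta_i$, where the theta characteristic $\theta_i$ is trivial in the first case and is $\mathcal O(1)$ in the second. Then $H_i=H^0(\theta_i)$ and $V=H^0(E^0)$ are as in Section 2. On the elliptic curves we use flat coordinates and constant frames.

Choose regluings representing
$$\Sigma^v=\bigoplus_iH^1(\mathcal O_{C_i})\otimes\mathfrak{sl}(U),\qquad\Sigma=\Sigma^v\oplus\bigoplus_iH^1(T_{C_i}).$$
For both kinds of component, multiplication $\Sym^2H_i\to H^0(\omega_{C_i})$ is an isomorphism. By \eqref{eq:reglue}, $\delta$ thus maps $\Sigma^v$ onto $\bigoplus T_{ii}$. The same formula shows that on $H^1(T_{C_i})$ it takes values in the complementary summand $\bigwedge^2U^*\otimes\bigwedge^2H_i^*$ of $\Sym^2V_i^*$. There it is, up to a scalar, the transpose of the Wronskian map $\bigwedge^2H_i\to H^0(\omega_{C_i}^2)$, as in \cite{Na}. Since $\dim H_i\le3$, every element of $\bigwedge^2H_i$ is decomposable, so the Wronskian map is injective. We conclude that $\delta(\Sigma)=\bigoplus\Sym^2V_i^*$.

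Join $C_i$ to $C_j$ by $h_{ij}$ necks, using the points and matrices of Proposition \ref{prop:model} and arbitrary distinct points on the elliptic curves. The off-diagonal blocks of $\Phi$ are then the $\varphi_{ij}$, and its diagonal blocks are given by $\delta(\sigma)$. So we may choose $\sigma$ with $\Phi=M$, and $\Phi$ is a submersion there.

The genus is $g=1+5m+\nu$, so Proposition \ref{prop:model}(II) is exactly Proposition \ref{prop:criterion}(II). A subbundle of half degree of $U\otimes\theta_i$ has the form $L_i\otimes\theta_i$ for a line $L_i\subseteq U$. A compatible system of these would give a common eigenvector in Proposition \ref{prop:model}(III), so there is none. Thus Proposition \ref{prop:criterion} applies. As the $h_{ij}$ for pairs of quintics range over $[6,12]$, we obtain all the stated genera.
\end{proof}

\section{The case of small codimension}

Proposition \ref{prop:basic} does not reach values of $\rho$ near $0$. To obtain these, we start from the examples with $m=0$ and attach further handles, with their ends on the necks already present.

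\begin{prop}\label{prop:handles}
Let $b\in\{6,7\}$ and $p\ge850$, and put $k=2p-b$ and $g_0=1+\binom p2$. There is a regular pair of type $(g,k)$ for every $g\ge g_0$ with $\rho(g,k)<0$.
\end{prop}

\begin{proof}
Let $(C_\epsilon,E_\epsilon)$ be the regular pairs of type $(g_0,k)$ constructed above for $m=0$. Let $K_\epsilon\subseteq\Sym^2(\ker M)$ be the kernel of the Petri map. The image of the vertical vectors has dimension exactly $3g_0-3$ for small $\epsilon\ne0$. By semicontinuity and Proposition \ref{prop:model}(II), the same holds for $\epsilon=0$. Passing to annihilators, we see that $K_\epsilon\to K_0$ and $\dim K_0=-\rho(g_0,k)$. Put $n=g-g_0$. Then $3n<\dim K_0$, so we may choose $n$ of the paths of Lemma \ref{lem:paths}.

Consider the neck joining $C_c$ to $C_{c'}$, with the coordinate and frame coming from $C_c$. By \eqref{eq:polar}, a section is given there by
$$f(z)=f_+(z)+\epsilon z^{-1}\bigl(A_{cc'}+O(\epsilon)\bigr)\tilde f_+(q/z),\qquad q=O(\epsilon^2).$$
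Thus, for fixed $\lambda\ne0$, the section corresponding to $(s_i)\in\ker M$ has a value at $z=\epsilon/\lambda$ which tends to $s_c+\lambda A_{cc'}s_{c'}$ as $\epsilon\to0$.

For a path with consecutive vertices $c',d,c,d'$, let $x$ be this point. Let $y$ be the analogous point, with parameter $\lambda'$, on the neck joining $C_d$ to $C_{d'}$. By \eqref{eq:stress}, evaluation at $(x,y)$ is a map $K_\epsilon\to U\otimes U=\End U$ whose limit is
\begin{equation}\label{eq:eval}
t_{cd}A_{cd}+\lambda t_{c'd}A_{cc'}A_{c'd}-\lambda't_{cd'}A_{cd'}A_{d'd}-\lambda\lambda't_{c'd'}A_{cc'}A_{c'd'}A_{d'd}.
\end{equation}
The first three matrices are linearly independent. Otherwise the two matrices of Proposition \ref{prop:model}(III) would commute, and so have a common eigenvector.

Let $\dot A\in\End U$ act on $U\otimes U$ as the functional $u\otimes v\mapsto u\wedge\dot Av$. For a general invertible $A$, the hyperplane $A^\perp$ has a basis dual to those three matrices. Applying it to \eqref{eq:eval} and rescaling, we get three functionals on $K_0$ of the form
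$$t_{cd}+O(\lambda\lambda'),\qquad t_{c'd}+O(\lambda'),\qquad t_{cd'}+O(\lambda).$$
Do this for each of the $n$ paths, with small general parameters. By Lemma \ref{lem:paths}, the resulting $3n$ functionals on $K_0$ are independent. We may therefore fix a small $\epsilon\ne0$ for which the $2n$ points are distinct and the corresponding $3n$ functionals on $K_\epsilon$ are independent.

Now apply Proposition \ref{prop:criterion} to $(C^0,E^0)=(C_\epsilon,E_\epsilon)$, with these $n$ pairs of points and $n$ matrices. Let $\Sigma$ represent all first-order deformations of the pair, with $\Sigma^v=H^1(\End_0E_\epsilon)$. Since $\delta$ is surjective, we can choose $\sigma$ with $\Phi=0$, and (I) holds. The image of $\Sigma^v$ is the annihilator of $K_\epsilon$, of dimension $3g_0-3$. The new necks contribute $3n$ vertical directions independent modulo this image, which gives (II). Condition (III) holds because $E_\epsilon$ is stable.
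\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $b\in\{6,7\}$ with $b\equiv k\pmod2$, and write $(k+b)/2=p+3m$ with $p\in\{210,211,212\}$. With $g_1$ as in Proposition \ref{prop:basic}, we compute
\begin{align*}
6g_1-6-\binom{k+1}2&=(6p+9)m+p^2-4p+bk+\binom{b+1}2\\
&\le\Bigl(p+b+\frac32\Bigr)k<221k.
\end{align*}
The hypothesis on $\rho$ therefore implies $g\ge g_1$. Proposition \ref{prop:basic} gives a regular pair if $g\le g_1+3m(m-1)$.

Since $p+3m\ge850$, Proposition \ref{prop:handles} gives a regular pair if $g\ge g_0:=1+\binom{p+3m}2$. These two ranges overlap, because
$$g_1+3m(m-1)-g_0=\frac{3m^2+m}2\ge0.$$
Finally, surjectivity of $\mu_E$ says that $\cB^k_g\to\cM_g$ has injective differential at $(C,E)$. Together with (I), this gives the last assertion of the theorem.
\end{proof}

\section{Further discussion}

We close with two examples indicating the scope of the theorem.

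\begin{ex}
The locus $\cB^k_g$ can be nonempty far outside the expected range. By work of Mukai and Voisin \cite{Vo}, a general curve of large even genus on a $K3$ surface carries a stable bundle with canonical determinant and $g/2+2$ sections. So the threshold $k^2/12+O(k)$ governs the existence of components of the expected dimension, and not nonemptiness.
\end{ex}

\begin{ex}
One might try to deduce Theorem \ref{thm:main} from results on theta characteristics, by deforming $U\otimes\theta$ on a connected curve with $h^0(\theta)=k/2$. The computation in the proof of Proposition \ref{prop:basic} shows that $\delta$ can be surjective at such a pair only if $\Sym^2H^0(\theta)\to H^0(\omega_C)$ is injective. This forces $g>k^2/8$. Thus transversality at these split bundles cannot reach the range between $k^2/12$ and $k^2/8$.
\end{ex}

The cases with $0\le3g-3+\rho<221k$ are not settled here. Our pairs always move with the parameter $\epsilon$, so the extreme case $3g-3+\rho=0$, which asks for isolated pairs $(C,E)$, will require a different construction.

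\end{document}
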